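\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rev}{\mathcal{R}}
\newcommand{\pa}{\partial}

\begin{document}

\title{\bf On wavenumber selection by a slow ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Swift--Hohenberg equation and two-component
reaction--diffusion systems whose coefficients vary slowly in space
across a supercritical Turing bifurcation. Kramer, Ben-Jacob, Brand and
Cross predicted in 1982 that such a ramp selects one wavenumber from
the band of periodic patterns. We prove this prediction as long as the
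patterns along the predicted branch are hyperbolic, which is automatic
near the threshold. Neither a variational structure nor a small final
amplitude is required. The fronts that join the uniform state to the
pattern are constructed from the Hastings--McLeod solution of the
Painlev\'e-II equation, and the spread of their wavenumbers is smaller
than any power of the slope of the ramp.
\end{abstract}

\section{Introduction}

Experiments on Taylor--Couette flow in a slowly tapering gap show that
the wavelength of the vortices, which normally depends on the history
of the flow, becomes nearly unique when the supercritical part of the
apparatus is joined to a subcritical part \cite{CDA}. Standard models
for this effect are the Swift--Hohenberg equation
\begin{equation}\label{SH}
u_t=-(1+\pa_x^2)^2u+\mu(\delta x)u-u^3,\qquad u\in\R,
\end{equation}
and the reaction--diffusion system
\begin{equation}\label{RD}
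u_t=\big(D(\delta x)u_x\big)_x+f(u,\delta x),\qquad u\in\R^2,
\end{equation}
where the small parameter $\delta>0$ is the slope of the ramp. The
stationary solutions of both models solve an equation of the form
\begin{equation}\label{ODE}
U'=F(U,X,\delta),\qquad X=\delta x,\qquad U(x)\in\R^4 .
\end{equation}
For (\ref{SH}) one takes $U=(u,u_x,u_{xx},u_{xxx})$. For (\ref{RD}) one
takes $U=(u-u_0,Du_x)$, where $u_0(X)$ is the uniform equilibrium. We
place the threshold of instability at $X=0$ and let the coefficients be
constant for $X\ge L$.

The \emph{frozen system} is $U'=F(U,X,0)$ with $X$ fixed. A \emph{roll}
is a periodic solution $P(kx;k,X)$ of the frozen system, where $P$ has
period $2\pi$ in its first argument $\theta$. Above the threshold there
are rolls for a whole interval of wavenumbers $k$. Kramer, Ben-Jacob,
Brand \& Cross \cite{KBBC} argued that a slow ramp removes this
freedom. The solvability condition of a two-scale expansion gives the
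\emph{selection equation}
\begin{equation}\label{sel}
\frac{dk}{dX}=G(k,X):=\frac1{2\pi}\int_0^{2\pi}
\big\langle\Psi,\ \pa_\delta F(P,X,0)-\pa_XP\big\rangle\,d\theta ,
\end{equation}
where $\Psi$ is the periodic solution of the adjoint linearized equation
with $\langle\Psi,\pa_kP\rangle=1$. At the threshold the interval of
wavenumbers shrinks to a point $k_c$. This singles out one solution
$k_*(X)$ of (\ref{sel}), and the prediction is that the pattern behind
the ramp has the wavenumber $k_*(L)$. Pomeau \& Zaleski \cite{PZ}
obtained the selection from an adiabatic invariant, and Riecke
\cite{Ri} examined the residual band left by a ramp of finite slope. See
\cite{CH} for a review and \cite{EK} for amplitude equations in a slowly
varying geometry.

These derivations are formal, and we know of no proof of the
prediction. The expansion behind (\ref{sel}) fails exactly where the
initial condition is imposed. The amplitude of the rolls behaves like
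$\sqrt X$, and their Floquet exponents vanish as $X\downarrow0$.

The closest rigorous results concern different situations. Scheel \&
Weinburd \cite{SW} treat the Swift--Hohenberg equation with a small jump
in $\mu$, and find a band of wavenumbers whose width is proportional to
the jump. Morrissey \& Scheel \cite{MS} study the bands allowed by
boundary conditions. Goh, Kaper, Scheel \& Vo \cite{GKSV} and Goh, Kaper
\& Scheel \cite{GKS} construct fronts on slow ramps in the scalar
Allen--Cahn equation, where the state behind the ramp is uniform and
there is no wavenumber to select.

The same square-root singularity occurs at the edge of a trapped
Bose--Einstein condensate in the Thomas--Fermi limit. Gallo \&
Pelinovsky \cite{GP} resolved it by replacing the square root with the
Hastings--McLeod solution of
\begin{equation}\label{P2}
\nu''+y\nu-\nu^3=0 .
\end{equation}
They proved that the potential $3\nu^2-y$ of the linearized equation is
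positive, and used this to correct the approximation to an exact
solution; see \cite{KaS} for general traps. We apply their idea to the
envelope of an oscillating pattern. Two features are new in this
setting. The envelope has a phase, whose neutral mode is not controlled
by the positivity of the potential. Moreover, the envelope equation is
only approximate, and its oscillating error acts over a distance of
order $1/\delta$.

Theorem \ref{T1} in Section 2 provides a circle of fronts that join the
uniform state to rolls. Their wavenumbers are within $O(\delta)$ of
$k_*(L)$ and within $O(\delta^m)$ of each other, for every $m$. Theorem
\ref{T2} in Section 3 shows that no other wavenumber is possible, in the
limit $\delta\to0$, for a solution that consists of hyperbolic rolls
down to the threshold. In Section 4 we verify the assumptions for
one-parameter ramps and compute $k_*$ for the Swift--Hohenberg equation.
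Three lemmas are proved in Sections 5--7.

Besides the idea of \cite{GP}, we use the normal form of the reversible
$1{:}1$ resonance \cite{IP,HI}, single-frequency averaging \cite{AKN},
and rescaled variables of the kind used in the blow-up method
\cite{KS}. The Hastings--McLeod solution serves as a transversal
connection also in \cite{SS,GKSV}, in problems without a fast phase.

\paragraph{Notations.}
\begin{itemize}
\item $f\lesssim g$ and $f=O(g)$ mean $|f|\le Cg$ with $C$ independent
of $\delta$.
\item $f=O(\delta^\infty)$ means $|f|\le C_m\delta^m$ for every $m$.
\item $X=\delta x$ is the slow variable and $y=\delta^{1/3}x$ is the
variable of the layer.
\item A function that depends on $X>0$ and on other variables is
\emph{regular} if it is smooth and, near $X=0$, is a smooth function of
$\sqrt X$ and of the other variables up to $\sqrt X=0$. It is
\emph{flat} if it also vanishes to infinite order at $\sqrt X=0$.
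\end{itemize}

\section{Construction of the fronts}

We assume that $F$ is $C^\infty$ and has the following properties.
\begin{itemize}
\item[(H1)] $F(0,X,0)=0$, and $F(\Rev U,X,0)=-\Rev F(U,X,0)$ for a fixed
linear involution $\Rev$. On each of the half-lines $X\le-L$ and
$X\ge L$, $F$ is independent of $X$ and $\delta$.
\item[(H2)] The matrix $F_U(0,X,0)$ has no eigenvalue on the imaginary
axis for $X<0$. For $X=0$ it has double, non-semisimple eigenvalues
$\pm ik_c$ with $k_c>0$. The bifurcation is supercritical, that is,
$\alpha,\beta>0$ in (\ref{NF}) below.
\end{itemize}
The involution $\Rev$ expresses the symmetry $x\mapsto-x$ of the frozen
models. As in \cite[Chapter 4]{HI}, choose vectors with
\[
F_U(0,0,0)e_0=ik_ce_0,\quad F_U(0,0,0)e_1=ik_ce_1+e_0,\quad
\Rev e_0=\bar e_0,\quad \Rev e_1=-\bar e_1 .
\]
We write $V=(A,B)\in\C^2$ and call the maps $V\mapsto e^{i\psi}V$
\emph{rotations}. The next lemma is proved in Section 5.

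\begin{lem}\label{Lnf}
For small $\delta$ there is a smooth, invertible change of variables
\[
U=Ae_0+Be_1+{\rm c.c.}+O\big(\delta+|V|(|V|+|X|)\big)
\]
after which the vector field, still denoted by $F$, satisfies (H1) with
$\Rev V=(\bar A,-\bar B)$, and
\begin{itemize}
\item[(a)] $F(0,X,\delta)=O(\delta^\infty)$ uniformly for $X\le0$;
\item[(b)] the Taylor series of $F$ at $(V,X,\delta)=0$ commutes with
rotations.
\end{itemize}
The function $G$ is not affected by this change.
\end{lem}

We work in these variables from now on. Give $A,B,X,\delta$ the weights
$1,2,2,3$, and let $O_n$ denote terms of weight at least $n$. By (b),
\begin{equation}\label{NF}
A'=ik_cA+B+O_3,\qquad B'=ik_cB-\alpha XA+\beta|A|^2A+O_4 ,
\end{equation}
and $\alpha,\beta$ are real by reversibility. After rescaling $X$,
$\delta$ and $e_0,e_1$, we may take $\alpha=\beta=1$.

Let $X_0\in(0,L/2)$ be a small constant. Let $r(X)$ be smooth and
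nondecreasing on $X>0$, equal to $\sqrt X$ for $X\le X_0$ and constant
for $X\ge2X_0$. For $X>0$ we set
\[
(A,B)=(ra,r^2b),\qquad Y=(a,b),\qquad h=\frac{\delta}{r^3},\qquad
s=\int_0^xr\,dx,\qquad k=k_c+rq .
\]
For $X\le X_0$ we have $h=y^{-3/2}$ and $s=\frac23y^{3/2}$. Equation
(\ref{ODE}) becomes
\begin{equation}\label{scaled}
Y'=ik_cY+r\,\mathcal G(Y,X,h),\qquad
\mathcal G=\Big(b-\tfrac12ha,\ -a+|a|^2a-hb\Big)+O(r).
\end{equation}
Here $\mathcal G$ is regular, and it differs from its average over
rotations by a flat function. We call $Y_s=\mathcal G|_{r=0}$, with
$h=y^{-3/2}$, the \emph{limit system}. Under the substitution
$a=\mathcal A/\sqrt y$, $b=\mathcal A_y/y$, it is the complex
Painlev\'e-II equation
\begin{equation}\label{cP2}
\mathcal A_{yy}+y\mathcal A-|\mathcal A|^2\mathcal A=0 .
\end{equation}

A roll is \emph{hyperbolic} if its Floquet multipliers are
$1,1,\Lambda_+,\Lambda_-$ with $|\Lambda_+|>1>|\Lambda_-|$. The next
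lemma, proved in Section 6, describes the rolls inside the Eckhaus band
$q^2<1/3$.

\begin{lem}\label{Lroll}
Let $0<\bar q<1/\sqrt3$ and let $X_0$ be small. For $|q|\le\bar q$ and
$0<X\le X_0$ there is a hyperbolic roll $P(\theta;k,X)$ whose scaled
form is regular and satisfies
\[
\hat P=e^{i\theta}\sqrt{1-q^2}\,(1,iq)+O(r).
\]
In terms of $q$, equation (\ref{sel}) reads $r^2\,dq/dX=g(q,X)$, where
$g$ is regular and
\begin{equation}\label{g0}
g|_{r=0}=-\frac32\,\frac{q-q^3}{1-3q^2}.
\end{equation}
Exactly one solution $q_*$ of this equation is defined on $(0,X_0]$ and
satisfies $|q_*|\le\bar q$. Moreover, $q_*=O(r)$.
\end{lem}

The predicted wavenumber is $k_*=k_c+rq_*$. Our last assumption says
that it can be followed to the end of the ramp.
\begin{itemize}
\item[(H3)] The rolls of Lemma \ref{Lroll} extend to a smooth family of
hyperbolic rolls on a neighborhood of a band
$\mathcal B=\{X>0,\ k_-(X)\le k\le k_+(X)\}$. Here $k_\pm>0$ are
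continuous and $(k_\pm-k_c)/\sqrt X\to\pm q_1$ as $X\downarrow0$, with
$0<q_1<\bar q$. For each $X$ the map $(\theta,k)\mapsto P$ is an
embedding. The functions $P$ and $k_\pm$ are independent of $X$ for
$X\ge L$. The solution $k_*$ of (\ref{sel}) exists for all $X>0$, and
$k_-<k_*<k_+$.
\end{itemize}

We need the following facts about (\ref{P2}). They are Proposition 2.1
and Lemma 2.2 of \cite{GP}, rewritten for
$\nu(y)=4^{-1/6}\nu_0(4^{1/3}y)$, where $\nu_0$ is the function used
there.

\begin{prop}[\cite{HM,GP}]\label{PHM}
Equation (\ref{P2}) has a positive increasing solution $\nu$ such that
$\nu$ and $\nu'$ decay faster than any exponential as $y\to-\infty$, and
\[
\nu=y^{1/2}\big(1+O(y^{-3})\big),\qquad
\nu'=\tfrac12y^{-1/2}\big(1+O(y^{-3})\big)\qquad\text{as }y\to+\infty .
\]
Moreover, $W:=3\nu^2-y>0$ on $\R$.
\end{prop}

\begin{theo}\label{T1}
Assume (H1)--(H3). For every sufficiently small $\delta>0$, equation
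(\ref{ODE}) has a continuous family of solutions $U_{\delta,\varphi}$,
$\varphi\in\R/2\pi\Z$. Each of them tends to $0$ as $x\to-\infty$ and
converges exponentially, as $x\to+\infty$, to a translate of the roll
with some wavenumber $k_\delta(\varphi)$. These wavenumbers satisfy
\begin{equation}\label{main}
k_\delta(\varphi)=k_*(L)+O(\delta),\qquad
\max_\varphi k_\delta-\min_\varphi k_\delta=O(\delta^\infty).
\end{equation}
Furthermore, there is a phase $\theta(x)$ such that
\begin{equation}\label{outerapp}
U_{\delta,\varphi}(x)=P\big(\theta(x);k_*(X),X\big)
+O\big(\delta+\delta/X\big)\qquad\text{for }X\ge\delta^{2/3},
\end{equation}
and for each $y_1\in\R$, uniformly in $\varphi$ and in $y\le y_1$,
\begin{equation}\label{innerapp}
U_{\delta,\varphi}(x)=\delta^{1/3}\nu(y)
\big(e^{i(k_cx+\varphi)}e_0+{\rm c.c.}\big)+o(\delta^{1/3}).
\end{equation}
\end{theo}

\begin{rem}
Assumption (H3) holds automatically for one-parameter ramps that end
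close to the threshold, see Proposition \ref{Pone}. For higher ramps it
requires that the predicted branch does not reach a point, such as the
Eckhaus boundary, where the rolls cease to be hyperbolic.
\end{rem}

\begin{rem}
The results concern stationary solutions in a four-dimensional phase
space. We do not address stability in time, or fluid models such as the
Taylor--Couette problem.
\end{rem}

To prove the theorem we fix a large constant $K$, solve (\ref{ODE})
separately for $y\ge K$ and for $y\le K$, and match the two solutions.
The constant $X_0$ is chosen first, then $K$, then $\delta$.

\subsection{Coordinates near the rolls}

The following lemma, proved in Section 7, removes the fast phase from
the equations up to a negligible remainder. We write $w=(w_+,w_-)$ and
$|w|=|w_+|+|w_-|$.

\begin{lem}\label{Lav}
For small $h$ there are regular coordinates $(\theta,q,w)$ near the
scaled rolls of $\mathcal B$ such that $Y=\hat P+O(|w|+h)$ and
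\begin{equation}\label{sys}
\begin{aligned}
\theta_s&=k_c/r+q+f_\theta+R_\theta,\\
q_s&=h\,g(q,X)+f_0+R_0,\\
(w_\pm)_s&=\lambda_\pm(q,X)\,w_\pm+f_\pm+R_\pm .
\end{aligned}
\end{equation}
All of $g,\lambda_\pm,f,R$ are regular, and $\pm\lambda_\pm\ge2c$ for a
constant $c>0$. Moreover:
\begin{itemize}
\item[(a)] The functions $f$ do not depend on $\theta$, and
\[
f_\theta,\ f_\pm=O(|w|^2+h),\qquad f_0=O\big((|q|+r)(|w|+h)^2\big).
\]
\item[(b)] The functions $R$ and their first derivatives in
$(\theta,q,w)$ are $O\big(r^{3m}(|w|+h)^m\big)$ for every $m$.
\item[(c)] For $X\ge L$, the coordinates and the system are independent
of $X$ and $h$, and $g=0$.
\item[(d)] Up to flat functions, a rotation of $Y$ translates $\theta$
and leaves $(q,w)$ unchanged. At $r=0$ the equations for $(q,w)$ are
those of the limit system, and for $r=q=0$,
\begin{equation}\label{realcoord}
a=e^{i\theta}(1+w_++w_-),\qquad b=\sqrt2\,e^{i\theta}(w_+-w_-).
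\end{equation}
\end{itemize}
\end{lem}

By Proposition \ref{PHM} and (\ref{realcoord}), the solution $\nu$ of
the limit system has coordinates $q=0$, $w=w^\nu$, with
$|w^\nu|\le C_0h$ for all large $y$.

\subsection{Construction of the solution for $y\ge K$}

Let $s_0$ and $h_0=K^{-3/2}$ be the values of $s$ and $h$ at $y=K$, and
let $s_L$ be the value of $s$ at $X=L$. Put
\[
\zeta=q-q_*(X),\qquad H=h\ \text{ for }s\le s_L,\qquad
H=he^{-c(s-s_L)}\ \text{ for }s\ge s_L .
\]
By Lemma \ref{Lav}(c), $h$ may be replaced by $H$ in the bounds (a) and
(b). Since $h_s=O(h^2)$, we have $|H_s|\le cH$ if $K$ is large. Since
$h\,ds=dX/r^2$,
\begin{equation}\label{intH}
\int_{s_0}^sH\,ds'\lesssim1+\log\frac{h_0}{h(s)} .
\end{equation}
We use the norm
\[
\|(\zeta,w)\|=\sup_{s\ge s_0}\frac{|\zeta|}{h^{1/2}}
+\sup_{s\ge s_0}\frac{|w|}{H}.
\]

\begin{prop}\label{Pout}
There is $C_1\ge C_0$ such that the following holds for large $K$ and
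small $\delta$. Let $\theta_0\in\R$, $|\zeta_0|\le h_0$ and
$|\omega|\le2C_0h_0$. Then (\ref{sys}) has a unique solution on
$[s_0,\infty)$ with $(\theta,\zeta,w_-)=(\theta_0,\zeta_0,\omega)$ at
$s_0$ and
\begin{equation}\label{ball}
|\zeta|\le h^{1/2},\qquad|w|\le C_1H .
\end{equation}
It satisfies $\zeta=O(h)$ and converges exponentially to a roll. If
$\Delta$ denotes the difference between two such solutions, then
\begin{align}
\|\Delta(\zeta,w)\|&\le Ch_0^{-1}\big(|\Delta\zeta_0|+|\Delta\omega|\big)
+O(\delta^\infty)|\Delta\theta_0|,\label{lip1}\\
|\Delta w_+(s_0)|&\le Ch_0^{1/2}\big(|\Delta\zeta_0|+|\Delta\omega|\big)
+O(\delta^\infty)|\Delta\theta_0|,\label{lip2}
\end{align}
where $C$ is independent of $K$. Write
$w_+(s_0)=\Gamma_\delta(\theta_0,\zeta_0,\omega)$. If $\delta\to0$,
$\zeta_0\to0$ and $\omega\to w^\nu_-(s_0)$, then $(q,w)\to(0,w^\nu)$
locally uniformly in $s$ and uniformly in $\theta_0$. In particular,
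$\Gamma_\delta\to w_+^\nu(s_0)$.
\end{prop}

\begin{proof}
Since $(q_*)_s=hg(q_*,X)$, the last three equations of (\ref{sys}) can
be written as
\[
\zeta_s=hg_q(q_*,X)\zeta+N_0,\qquad
(w_\pm)_s=\lambda_\pm(q_*,X)w_\pm+N_\pm .
\]
Near the threshold $g_q(q_*,X)=-\frac32+O(r)$ by (\ref{g0}), and $g_q$
vanishes for $X\ge L$. Hence
\begin{equation}\label{prop}
\Pi(s,s'):=\exp\int_{s'}^shg_q(q_*,X)\lesssim\frac{h(s)}{h(s')},
\qquad s\ge s' .
\end{equation}
Put $\Pi_\pm(s,s')=\exp\int_{s'}^s\lambda_\pm(q_*,X)$. The solutions
that satisfy (\ref{ball}) are the fixed points of
\begin{align*}
\zeta(s)&=\Pi(s,s_0)\zeta_0+\int_{s_0}^s\Pi(s,s')N_0\,ds',\\
w_-(s)&=\Pi_-(s,s_0)\omega+\int_{s_0}^s\Pi_-(s,s')N_-\,ds',\qquad
w_+(s)=-\int_s^\infty\Pi_+(s,s')N_+\,ds',
\end{align*}
where $\theta$ is determined by $(\zeta,w)$ and $\theta_0$ through the
first equation of (\ref{sys}).

\medskip\noindent{\bf Step 1. The remainders.}
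We have $r^3H\le\delta$. On the set (\ref{ball}), $R$ and its first
derivatives are therefore $O(\delta^\infty)H^3$. Gronwall's lemma gives
$|\Delta\theta|\lesssim|\Delta\theta_0|+(s-s_0)\|\Delta(\zeta,w)\|$.
Since $(s-s_0)H\lesssim1/\delta$, we obtain
\[
R=O(\delta^\infty)H^2,\qquad
\Delta R=O(\delta^\infty)H^2\big(\|\Delta(\zeta,w)\|+|\Delta\theta_0|\big).
\]
The phase enters $N_0$ and $N_\pm$ only through $R$.

\medskip\noindent{\bf Step 2. The contraction.}
Apart from $R_0$, the term $N_0$ consists of $f_0$ and of a Taylor
remainder $O(h\zeta^2)$ that vanishes for $X\ge L$. Apart from $R_\pm$,
the term $N_\pm$ consists of $f_\pm$ and of a term $O(|\zeta||w|)$.
Thus, on the set (\ref{ball}) and for $\Delta\theta_0=0$,
\begin{align*}
|N_0|&\le C'H^2,&|\Delta N_0|&\le C'H^2\|\Delta(\zeta,w)\|,\\
|N_\pm|&\le(C+C'h_0^{1/2})H,&
|\Delta N_\pm|&\le C'h_0^{1/2}H\|\Delta(\zeta,w)\| .
\end{align*}
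Here $C'$ depends on $C_1$, $C$ does not, and neither depends on $K$.
The integral operators for $w_\pm$ map a function bounded by $H$ to one
bounded by $H/c$. By (\ref{intH}) and (\ref{prop}), the integral
operator for $\zeta$ maps a function bounded by $H^2$ to one bounded by
a constant times
\begin{equation}\label{logb}
h\Big(1+\log\frac{h_0}h\Big)\lesssim h_0^{1/2}h^{1/2}.
\end{equation}
Choose $C_1>2C_0+2C/c$ and then $K$ large. The map preserves
(\ref{ball}) and is a contraction with constant $O(h_0^{1/2})$. This
gives existence, uniqueness and (\ref{lip1}). Inserting (\ref{lip1})
into the formula for $w_+(s_0)$ gives (\ref{lip2}).

\medskip\noindent{\bf Step 3. The bound on $\zeta$.}
By Step 2, $\zeta$ is bounded by a constant times the left side of
(\ref{logb}), so that $h\zeta^2\lesssim h^{5/2}$. Also
$|q|\lesssim h^{1/2}+r$. Lemma \ref{Lav}(a) now yields
$|N_0|\lesssim(h^{1/2}+r)H^2$. The integral of $(h^{1/2}+r)H$ over
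$[s_0,\infty)$ is bounded, because $\int_0^LdX/r<\infty$. Hence
$\zeta=O(h)$. For $s\ge s_L$ the quantities $w$, $\zeta_s$ and
$f_\theta+R_\theta$ decay exponentially. So $k=k_c+rq$ has a limit
$k_\infty$, the function $\theta-k_\infty x$ has a limit, and the
solution converges exponentially to a roll.

\medskip\noindent{\bf Step 4. The limit $\delta\to0$.}
The contraction of Step 2 also applies to the limit system, with $r=0$,
$q_*=0$, $R=0$ and $H=h$. Its solution for the data $(0,w^\nu_-(s_0))$
is $(0,w^\nu)$, since $C_1\ge C_0$. On bounded intervals of $s$ we have
$r\to0$ as $\delta\to0$. By the Arzel\`a--Ascoli theorem, any sequence
of our solutions has a subsequence that converges locally to a solution
of the limit system satisfying (\ref{ball}). Uniqueness identifies the
limit.
\end{proof}

\subsection{Construction of the solution for $y\le K$}

\begin{prop}\label{Pin}
Let $K$ be large. There is a compact interval $I$ centered at
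$w_+^\nu(s_0)$ and, for small $\delta$, a $C^1$ map
$\Sigma_\delta:(\R/2\pi\Z)\times I\to\R^2$ with the following
properties.
\begin{itemize}
\item[(a)] The solution of (\ref{ODE}) with $\theta=\theta_0$, $w_+=p$
and $(\zeta,w_-)=\Sigma_\delta(\theta_0,p)$ at $y=K$ exists for $y\le K$
and tends to $0$ as $x\to-\infty$.
\item[(b)] $|\pa_p\Sigma_\delta|\le2$, and
$\Sigma_\delta(\theta_0,w_+^\nu(s_0))\to(0,w_-^\nu(s_0))$ uniformly as
$\delta\to0$.
\item[(c)] $\Sigma_\delta(\theta_0,p)-\Sigma_\delta(\theta_0',p)
=O(\delta^\infty)$ uniformly in $\theta_0,\theta_0',p$.
\end{itemize}
\end{prop}

\begin{proof}
For $-X_0\le X\le-K\delta^{2/3}$ we redefine $r=\sqrt{-X}$ and
$h=\delta/r^3$, and put
\[
t=-\tfrac23|y|^{3/2},\qquad
v_\pm=e^{-ik_cx}\Big(\frac Ar\pm\frac B{r^2}\Big).
\]
Let $[t_0,t_1]$ be the range of $t$. By (\ref{NF}) and Lemma \ref{Lnf},
for bounded $v$,
\begin{equation}\label{left}
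(v_\pm)_t=\pm v_\pm+M_\pm(v,t),\qquad M(0,t)=O(\delta^\infty),\qquad
|D_vM|\lesssim r+h+|v|^2 ,
\end{equation}
and for all $m$ and $\psi$,
\begin{equation}\label{lefteq}
|M(e^{i\psi}v,t)-e^{i\psi}M(v,t)|\le C_mr^m|v|+O(\delta^\infty).
\end{equation}

\medskip\noindent{\bf Step 1. The region $X\le-X_0$.}
Here the matrix $F_U(0,\delta x,\delta)$ is bounded, slowly varying, and
has its spectrum uniformly away from the imaginary axis. Such a system
has an exponential dichotomy with constants independent of $\delta$, and
its projections tend to the frozen ones as $\delta\to0$
\cite[Lectures 4 and 6]{Co}. The frozen unstable space at $X=-X_0$ is a
graph over $v_+$ with slope $O(\sqrt{X_0})$. The forcing $F(0,X,\delta)$
is $O(\delta^\infty)$ and vanishes for $X\le-L$. The unstable manifold
theorem gives $\eta>0$, independent of $\delta$, and a $C^1$ function
$\gamma_\delta$ on $|v_+|\le\eta$ with
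\[
|D\gamma_\delta|\le\tfrac14,\qquad\gamma_\delta(0)=O(\delta^\infty),
\]
such that every solution with $v_-=\gamma_\delta(v_+)$ at $t_0$ tends to
$0$ as $x\to-\infty$. Such a solution is
$O(|v_+(t_0)|)+O(\delta^\infty)$ for $X\le-X_0$.

\medskip\noindent{\bf Step 2. The region $-X_0\le X\le-K\delta^{2/3}$.}
For $\xi\in\C$ with $|\xi|\le\eta/4$, we solve
\begin{align*}
v_+(t)&=e^{t-t_1}\xi-\int_t^{t_1}e^{t-t'}M_+\,dt',\\
v_-(t)&=e^{t_0-t}\gamma_\delta(v_+(t_0))+\int_{t_0}^te^{t'-t}M_-\,dt'
\end{align*}
in the set $|v_\pm|\le\eta$. If $X_0$ and $\eta$ are small and $K$ is
large, (\ref{left}) shows that this is a contraction, both in the
supremum norm and in the supremum norm with weight $e^{(t_1-t)/2}$. The
solution $v(t;\xi)$ is $C^1$ in $\xi$, and it is $O(\delta^\infty)$ for
$\xi=0$. Therefore
\begin{equation}\label{decay}
|D_\xi v|\lesssim e^{-(t_1-t)/2},\qquad
|v|\lesssim e^{-(t_1-t)/2}+O(\delta^\infty).
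\end{equation}
Since $r^me^{-(t_1-t)/2}\lesssim\delta^{m/3}$, it follows from
(\ref{lefteq}) and (\ref{decay}) that $e^{i\psi}v(t;\xi)$ satisfies the
integral equations for $e^{i\psi}\xi$ up to $O(\delta^\infty)$. Hence
\begin{equation}\label{rot}
v(t;e^{i\psi}\xi)=e^{i\psi}v(t;\xi)+O(\delta^\infty).
\end{equation}

For (\ref{cP2}), the same contraction on $(-\infty,t_1]$, without the
term $\gamma_\delta$, defines solutions $\mathcal A(y;\xi)$. By
uniqueness they are real for real $\xi$, and
$\mathcal A(y;e^{i\psi}\xi)=e^{i\psi}\mathcal A(y;\xi)$. If $K$ is
large, $\nu=\mathcal A(\cdot\,;\xi_*)$ for some $\xi_*\in(0,\eta/8)$.
Compactness and uniqueness show, as in Step 4 above, that $v$ and
$D_\xi v$ converge to their counterparts for (\ref{cP2}) as
$\delta\to0$, locally uniformly in $t$ and uniformly in $\xi$.

\medskip\noindent{\bf Step 3. The layer $|y|\le K$.}
In the variables $e^{-ik_cx}(\delta^{-1/3}A,\delta^{-2/3}B)$, equation
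(\ref{ODE}) is an $O(\delta^{1/3})$ perturbation of (\ref{cP2}), in
$C^1$ with respect to the unknowns. It commutes with rotations up to
$O(\delta^\infty)$. For $|\xi|$ in a small interval about $\xi_*$, the
solutions of Step 2 therefore extend to $y=K$, where they still converge
in $C^1$ and still satisfy (\ref{rot}). Let
\[
\Theta_\delta(\xi)=(\theta-k_cx,\ w_+,\ \zeta,\ w_-)\big|_{y=K}.
\]
By Lemma \ref{Lav}(d), $\Theta_\delta$ converges in $C^1$ to the map
$\Theta_0$ defined by (\ref{cP2}), and
\begin{equation}\label{rot2}
\Theta_\delta(e^{i\psi}\xi)=\Theta_\delta(\xi)+(\psi,0,0,0)
+O(\delta^\infty).
\end{equation}
For real $\xi$ near $\xi_*$, the first and third components of
$\Theta_0(\xi)$ vanish.

\medskip\noindent{\bf Step 4. Transversality.}
Let $\phi=\pa_\xi\mathcal A(\cdot\,;\xi_*)$, the derivative being taken
in the real direction. This is a nontrivial real solution of
$\phi''=W\phi$, and $\phi,\phi'\to0$ as $y\to-\infty$. By Proposition
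\ref{PHM},
\[
\phi(K)\phi'(K)=\int_{-\infty}^K\big(\phi'^2+W\phi^2\big)\,dy>0 .
\]
In view of (\ref{realcoord}), this means that
$|\pa_\xi w_+|>|\pa_\xi w_-|$ at $\xi_*$. So the first two components of
$\Theta_0$ form a diffeomorphism from a thin annulus about
$|\xi|=\xi_*$ onto the product of the circle with an interval. The
remaining components, as functions of the first two, are $(0,w_-(p))$
with $|w_-'|<1$. For small $\delta$, the first two components of
$\Theta_\delta$ are invertible on a slightly thinner annulus, with a
uniformly Lipschitz inverse. Expressing $(\zeta,w_-)$ through
$(\theta,w_+)$ defines $\Sigma_\delta$ and proves (a) and (b). Property
(c) follows from (\ref{rot2}).
\end{proof}

\subsection{Matching at $y=K$}

Fix $K$ so large that both propositions apply and the constant
$Ch_0^{1/2}$ in (\ref{lip2}) is at most $1/8$. Shrink $I$ so that, for
small $\delta$, the values of $\Sigma_\delta$ are admissible data in
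Proposition \ref{Pout}. Given $\varphi$, put
$\theta_0=\varphi+k_cK\delta^{-1/3}$ and consider the map
\[
p\mapsto\Gamma_\delta\big(\theta_0,\Sigma_\delta(\theta_0,p)\big),
\qquad p\in I .
\]
Its Lipschitz constant is at most $1/2$, and it moves the center of $I$
by $o(1)$ as $\delta\to0$. So it has a unique fixed point
$p_\delta(\varphi)$, which is continuous in $\varphi$ and tends to
$w^\nu_+(s_0)$. At this fixed point the solutions of Propositions
\ref{Pout} and \ref{Pin} agree at $y=K$. Together they form
$U_{\delta,\varphi}$.

Since $\zeta=O(h)$ and $h=O(\delta)$ for $X\ge L$, we obtain the first
estimate in (\ref{main}). When $\varphi$ varies, the above map changes
by $O(\delta^\infty)$, by (\ref{lip2}) and Proposition \ref{Pin}(c). The
same is then true of $p_\delta(\varphi)$, of the data
$(\zeta_0,\omega)$ and, by (\ref{lip1}), of $\lim_{s\to\infty}\zeta$.
This is the second estimate in (\ref{main}).

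For $y\ge K$, the distance from $V$ to the roll with wavenumber $k_*$
and phase $\theta$ is $O(rh)=O(\delta/r^2)$. For $1\le y\le K$ both are
$O(\delta^{1/3})$. This proves (\ref{outerapp}). Finally, the parameter
$\xi$ of the front tends to $\xi_*e^{i\varphi}$. Hence
$\delta^{-1/3}e^{-ik_cx}A\to e^{i\varphi}\nu$ and $B=O(\delta^{2/3})$ on
bounded intervals of $y$. Together with (\ref{decay}) and the bound for
$X\le-X_0$ in the proof of Proposition \ref{Pin}, this gives
(\ref{innerapp}). The change of variables of Lemma \ref{Lnf} does not
alter these estimates. Theorem \ref{T1} is proved. \qed

\section{Selection among all solutions made of rolls}

Let $\mathcal M(X)$ be the union of the orbits of the rolls with
$k_-(X)\le k\le k_+(X)$. The next theorem applies to any solution that
stays near these rolls for $X\ge X_1$. It makes no assumption on the
local wavenumber within the band, or on the solution for $X<X_1$.

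\begin{theo}\label{T2}
Assume (H1)--(H3). There is $C>0$ such that, for each
$X_1\in(0,X_0/2)$, there exist $\rho,\delta_1,C_2>0$ with the following
property. If $0<\delta<\delta_1$ and a solution $U$ of (\ref{ODE})
satisfies
\[
{\rm dist}\big(U(x),\mathcal M(\delta x)\big)\le\rho
\qquad\text{whenever }\delta x\ge X_1,
\]
then $U$ converges as $x\to+\infty$ to a roll whose wavenumber
$k_\infty$ satisfies
\[
|k_\infty-k_*(L)|\le CX_1^{3/2}+C_2\delta .
\]
\end{theo}

\begin{rem}
Suppose that $\delta_n\to0$ and that $U_n$ approaches $\mathcal M$
uniformly on $X\ge X_1$ for every $X_1>0$. Then the final wavenumbers of
$U_n$ tend to $k_*(L)$. The fronts of Theorem \ref{T1} form such
sequences, by (\ref{outerapp}).
\end{rem}

\begin{proof}
Implicit constants in Step 1 may depend on $X_1$.

\medskip\noindent{\bf Step 1. The local wavenumber obeys the selection
equation.}
For small $\rho$ and $\delta$, the solution lies in the domain of the
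coordinates of Lemma \ref{Lav} for all $s\ge s_1$, where $s_1$
corresponds to $X_1$. Moreover, $|w|\lesssim\rho+\delta$, and $(q,X)$
stays in an arbitrarily thin neighborhood of the band. Along the
solution,
\[
(w_\pm)_s=\lambda_\pm(q(s),X)w_\pm+\ell_\pm(s)\cdot w+O(H),\qquad
|\ell_\pm|\lesssim\rho+\delta .
\]
Integrate $w_-$ forward from $s_1$, and the bounded function $w_+$
backward from infinity. The resulting linear integral equation is a
contraction in $L^\infty$, and also in the space of functions bounded by
a multiple of $e^{-c(s-s_1)}+H$. Hence $|w|\lesssim e^{-c(s-s_1)}+H$,
and so $|w|\lesssim H$ for $X\ge2X_1$. It follows that
$q_s=hg+O(H^2)$ there. Thus
\begin{equation}\label{qdrift}
r^2\frac{dq}{dX}=g(q,X)+O(\delta),\qquad2X_1\le X\le L .
\end{equation}
For $X\ge L$ the function $q$ changes by $O(\delta^2)$, and the solution
converges to a roll as in Step 3 of the proof of Proposition \ref{Pout}.

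\medskip\noindent{\bf Step 2. Loss of memory near the threshold.}
For $X\le X_0$ put $j=q-q^3$ and $j_*=q_*-q_*^3$. Since $X_0$ is small,
$|q|\le\bar q$ in this range, so $j$ is a smooth coordinate. By
(\ref{g0}) and (\ref{qdrift}),
\[
X\frac{d}{dX}(j-j_*)=\Big(-\frac32+O(\sqrt X)\Big)(j-j_*)+O(\delta),
\]
where the constant in $O(\sqrt X)$ does not depend on $X_1$. Integration
from $2X_1$ to $X_0$ gives $|q-q_*|\le CX_1^{3/2}+C_2\delta$ at $X=X_0$.
On $[X_0,L]$, the function $g/r^2$ is Lipschitz in $q$ with a constant
independent of $X_1$. Gronwall's lemma applied to (\ref{qdrift})
completes the proof.
\end{proof}

\section{One-parameter ramps and the Swift--Hohenberg equation}

Suppose that the coefficients depend on $X$ through one function
$\mu(X)$, in the sense that
\begin{equation}\label{one}
F(U,X,0)=F_0(U,\mu(X)),\qquad
\pa_\delta F(U,X,0)=\mu'(X)F_1(U,\mu(X)).
\end{equation}
This is the case for (\ref{SH}), and for (\ref{RD}) when $D$, $f$ and
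$u_0$ depend on $X$ through $\mu$. We assume that $\mu$ has the sign of
$X$ and that $\mu'(0)>0$.

\begin{prop}\label{Pone}
Assume (H1), (H2) and (\ref{one}). There are $\mu_0>0$ and a function
$\hat k$ on $(0,\mu_0]$, depending only on $F_0$ and $F_1$, such that
(H3) holds whenever $\sup\mu\le\mu_0$, and $k_*(X)=\hat k(\mu(X))$.
\end{prop}

\begin{proof}
Lemma \ref{Lroll} is local at the threshold, so it applies to the field
$F_0(U,X)+\delta F_1(U,X)$. It gives hyperbolic rolls for
$0<\mu\le\mu_0$, a selection function $\hat G$, and its distinguished
solution $\hat k$. The formula for $\hat P$ shows that these rolls form
an embedded cylinder when $\mu_0$ is small. For the ramp (\ref{one}),
the definition (\ref{sel}) gives $G(k,X)=\mu'(X)\hat G(k,\mu(X))$. So
$\hat k(\mu(X))$ is a solution of (\ref{sel}) that stays inside the
band, and it equals $k_*$ by the uniqueness in Lemma \ref{Lroll}.
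\end{proof}

The selected wavenumber is therefore independent of the shape of the
profile $\mu$, as predicted in \cite{KBBC}. It does depend on $F_1$. To
see this, consider
\begin{equation}\label{SHg}
(1+\pa_x^2)^2u-\mu(\delta x)u+u^3=\kappa\,\delta\mu'(\delta x)\,u_x,
\qquad\kappa\in\R .
\end{equation}
The right side vanishes behind the ramp, and $\kappa=0$ corresponds to
(\ref{SH}). Assumptions (H1) and (H2) hold with $k_c=1$ for every smooth
profile as above that is constant on $X\le-L$ and on $X\ge L$. Indeed,
the amplitude equation is $4A''+\mu A-3|A|^2A=0$.

The frozen system is Hamiltonian in the variables $Q=(u,u')$,
$\Pi=(-2u'-u''',u'')$. Hence $\Psi$ is proportional to the linear form
$Q_\theta\cdot d\Pi-\Pi_\theta\cdot dQ$. The only nonzero component of
$F_1$ is $-\kappa u'$, in the equation for $\Pi_1$. So (\ref{sel})
becomes
\begin{equation}\label{action}
\frac{d\mathcal I}{d\mu}=-\kappa\int_0^{2\pi/k}u'^2\,dx,\qquad
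\mathcal I=\oint\Pi\cdot dQ=2\int_0^{2\pi/k}\big(u''^2-u'^2\big)\,dx ,
\end{equation}
where $u$ is the roll, and $\mathcal I\to0$ at the threshold.

For $\kappa=0$ we get $\mathcal I=0$. The derivative in $k$ of the mean
energy density of the rolls equals $\mathcal I/2\pi$. Thus the ramp
selects a critical point of the energy per unit length, in agreement
with \cite{KBBC,PZ}.

For general $\kappa$ we have $\hat k=1+O(\mu)$, and the standard
expansion of the rolls reads $u=a_1\cos kx+O(\mu^{3/2})$ with
$a_1^2=\frac43\mu+O(\mu^2)$, the correction being made of higher
harmonics. Then $\mathcal I=\frac{16\pi}3\mu(\hat k-1)+O(\mu^3)$, while
(\ref{action}) gives $\mathcal I=-\frac{2\pi}3\kappa\mu^2+O(\mu^3)$.
Therefore
\[
\hat k(\mu)=1-\frac{\kappa\mu}8+O(\mu^2).
\]
Two ramps that lead to the same constant-coefficient equation can thus
select different wavenumbers, however slow they are.

\section{Proof of Lemma \ref{Lnf}}

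{\bf First step: the uniform state.}
The matrix $F_U(0,X,0)$ is invertible for $X\le0$ and for small $X>0$.
In this range, the equation $\delta\pa_XU=F(U,X,\delta)$ has a formal
solution $\sum_{n\ge1}\delta^nU_n(X)$, determined recursively, and all
$U_n$ vanish for $X\le-L$. Take a Borel sum, multiply it by a cutoff in
$X$ that equals $1$ on a neighborhood of $(-\infty,0]$, and subtract it
from $U$. The frozen system is unchanged. The new function
$F(0,X,\delta)$ vanishes to infinite order at $\delta=0$ for $X$ in a
neighborhood of $(-\infty,0]$. This gives (a).

\medskip\noindent{\bf Second step: the Taylor series.}
In the variables $V=(A,B)$, the linear part of $F$ at the origin is
$\mathcal LV=ik_cV+(B,0)$. Let $Z(V,X,\delta)$ be a homogeneous
polynomial of degree $n\ge2$ that vanishes at $V=0$. The substitution
$V\mapsto V+Z$ leaves the terms of lower degree unchanged and subtracts
\[
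D_VZ\,\mathcal LV+\delta\pa_XZ-\mathcal LZ
\]
from those of degree $n$. This operator is the sum of $k_c$ times the
generator of rotations, acting on vector fields, and of a nilpotent
operator that commutes with it. It is therefore invertible on the
polynomials with zero average over rotations. So there is a unique such
$Z$ that removes the part of degree $n$ with zero average. At $\delta=0$
the equation for $Z$ is compatible with $\Rev$, and uniqueness shows
that $Z(\cdot,X,0)$ commutes with $\Rev$.

Composing these substitutions gives a formal series. Let
$\Phi(V,X,\delta)$ be a Borel sum with $\Phi(0,X,\delta)=0$. By
subtracting $\frac12\big(\Phi(V,X,0)-\Rev\Phi(\Rev V,X,0)\big)$, whose
Taylor series vanishes, we make $\Phi$ commute with $\Rev$ at
$\delta=0$. Multiply $\Phi-V$ by an $\Rev$-invariant cutoff supported in
a small ball about $(V,X)=0$. The result is $C^1$-close to the identity
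in $V$, so it is a global diffeomorphism. It preserves (H1) and (a), and
it achieves (b).

\medskip\noindent{\bf Third step: invariance of $G$.}
Under any change of variables $U=\Phi(V,X,\delta)$, the new field is
$\tilde F=\Phi_V^{-1}(F\circ\Phi-\delta\Phi_X)$. The new rolls and
adjoint solutions satisfy $P=\Phi(\tilde P,X,0)$ and
$\tilde\Psi=\Phi_V^T\Psi$. With $\chi=\Phi_\delta(\tilde P,X,0)$, we
find
\[
\langle\tilde\Psi,\tilde F_\delta-\tilde P_X\rangle
=\langle\Psi,F_\delta-P_X\rangle
+\langle\Psi,F_U\chi-k\pa_\theta\chi\rangle .
\]
The last term has zero mean, because $k\Psi_\theta=-F_U^T\Psi$. \qed

\section{Proof of Lemma \ref{Lroll}}

{\bf First step: the rolls.}
In (\ref{scaled}) with $h=0$, put $a=\varrho e^{i\vartheta}$ and
$b=(\sigma+i\tau)e^{i\vartheta}$. Then
$\vartheta'=k_c+r(\tau/\varrho+O(r))$ and
\[
(\varrho,\sigma,\tau)'=r\Big[\Big(\sigma,\
-\varrho+\varrho^3+\frac{\tau^2}\varrho,\
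-\frac{\sigma\tau}\varrho\Big)+O(r)\Big].
\]
The terms $O(r)$ are regular, and independent of $\vartheta$ up to flat
functions. The involution acts by
$(\vartheta,\sigma)\mapsto(-\vartheta,-\sigma)$. Hence a solution that
starts at $\vartheta=\sigma=0$ is periodic if $\sigma=0$ at
$\vartheta=\pi$. Use $\vartheta$ as the independent variable. After
division by $r$, this condition and the condition that the period be
$2\pi/(k_c+rq)$ become regular equations for the initial values
$(\varrho,\tau)$:
\[
-\varrho+\varrho^3+\tau^2/\varrho+O(r)=0,\qquad\tau/\varrho+O(r)=q .
\]
At $r=0$ they have the nondegenerate solution $\varrho=\sqrt{1-q^2}$,
$\tau=q\varrho$. The implicit function theorem gives $\hat P$, with
$\theta=0$ at $\vartheta=0$.

The same construction applies when $\mathcal G$ is replaced by its
average over rotations, which is also reversible. For the averaged field
the system for $(\varrho,\sigma,\tau)$ is autonomous, and
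$\varrho'=\tau'=0$ on $\sigma=0$. The implicit function theorem then
gives an equilibrium with the prescribed frequency, and by uniqueness it
is the orbit just found. The two fields differ by a flat function.
Hence $e^{-i\theta}\hat P$ is independent of $\theta$ up to a flat
function.

\medskip\noindent{\bf Second step: the Floquet solutions.}
In the frame that rotates with $e^{i\theta}$, the linearization at
$\hat P$ has the matrix $r\mathcal N(q,r)$ plus a flat function, where
$\mathcal N$ is smooth and independent of $\theta$. The monodromy matrix
is $\exp(2\pi r\mathcal N/k)$ plus a flat function. Linearizing the
polar system above shows that $\mathcal N(q,0)$ has the eigenvalues
\[
0,\quad0,\quad\pm\sqrt{2(1-3q^2)} .
\]
The two nonzero eigenvalues are simple. Perturbation theory, applied to
the monodromy matrix minus the identity and divided by $r$, gives
regular functions $\lambda_\pm$ and regular $2\pi$-periodic functions
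$Z_\pm(\theta)$ such that $e^{r\lambda_\pm x}Z_\pm(kx)$ solve the
linearized equation. Up to flat functions, $e^{-i\theta}Z_\pm$ is
independent of $\theta$. At $r=q=0$ we normalize
$Z_\pm=e^{i\theta}(1,\pm\sqrt2)$.

The other two multipliers equal $1$, with the Jordan chain formed by
$\hat P_\theta$ and $\hat P_q$. So the rolls are hyperbolic, and
$(\hat P_\theta,\hat P_q,Z_+,Z_-)$ is a basis up to and including $r=0$.

\medskip\noindent{\bf Third step: the drift of $q$.}
Introduce coordinates by
\begin{equation}\label{Xi}
Y=\Xi:=\hat P(\theta;q,X)+w_+Z_++w_-Z_- .
\end{equation}
By the choice of $\hat P$ and $Z_\pm$, the map $\Xi$ sends the field
\[
\mathcal X_0=k\,\pa_\theta+r\lambda_+w_+\pa_{w_+}+r\lambda_-w_-\pa_{w_-}
\]
to the frozen field, up to $O(|w|^2)$. The error is $r$ times a regular
function, because $\Xi_\theta-i\Xi$ is flat. The dependence of $\Xi$ on
$X$ contributes $\delta\,\Xi_X$, which is $rh$ times a regular function.
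Consequently (\ref{scaled}) becomes
\begin{equation}\label{pre}
\theta'=k+rT_\theta,\qquad q'=rT_0,\qquad
w_\pm'=r(\lambda_\pm w_\pm+T_\pm),
\end{equation}
where the functions $T$ are regular, are $O(|w|^2+h)$, and are
independent of $\theta$ up to flat functions.

Let $g(q,X)$ be the mean over $\theta$ of $\pa_hT_0$ at $w=0$, $h=0$. It
is regular. On the cylinder $w=0$, the differential of the coordinate
$k$ annihilates $P_\theta$ and the two Floquet vectors, and equals $1$
on $P_k$. So it is $\Psi$, and on this cylinder
$k'=\delta\langle\Psi,F_\delta-P_X\rangle+O(\delta^2)$. Since
$k'=rq'+\delta r_Xq$, we get $g=r(G-r_Xq)$. Thus (\ref{sel}) is
equivalent to $r^2\,dq/dX=g$.

For the limit system, $J={\rm Im}(\bar ab)$ satisfies
$J_s=-\frac32hJ$. In particular $J$ is conserved when $h=0$, so its
differential annihilates $Z_\pm$, and $J=q-q^3+O(|w|^2)$. Comparing the
terms of first order in $h$ at $w=0$ gives (\ref{g0}).

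\medskip\noindent{\bf Fourth step: the distinguished solution.}
On $|q|\le\bar q$ use the coordinate $j=q-q^3$. By (\ref{g0}), the
selection equation takes the form $r\,dj/dr=-3j+r\tilde g(j,r)$ with
$\tilde g$ smooth. Its solutions that remain in this range as $r\to0$
are exactly the solutions of
\[
j(r)=r^{-3}\int_0^rt^3\,\tilde g(j(t),t)\,dt .
\]
For small $X_0$ the right side is a contraction in the supremum norm on
$(0,\sqrt{X_0}]$. Its unique fixed point is $O(r)$. \qed

\section{Proof of Lemma \ref{Lav}}

{\bf First step: coordinates on the whole band.}
The multipliers $\Lambda_\pm$ have different moduli, so they are real.
They are positive near the threshold and never vanish, so they are
positive on $\mathcal B$. Since the band is contractible, $\lambda_\pm$
and $Z_\pm$ extend smoothly to a neighborhood of $\mathcal B$, and we
choose them independent of $X$ for $X\ge L$. In the variables $(q,r)$
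near the threshold, and $(q,X)$ away from it, the part $X\le L$ of the
band has compact closure. This gives $\pm\lambda_\pm\ge2c$. By the
embedding property, (\ref{Xi}) defines coordinates for all $w$ in a
fixed ball. The third step of Section 6 applies without change. It
yields (\ref{pre}) and the identity $g=r(G-r_Xq)$ on the whole band. For
$X\ge L$ the system (\ref{pre}) involves neither $X$ nor $h$.

\medskip\noindent{\bf Second step: averaging.}
Add to (\ref{pre}) the equations $X'=r^3h$ and $h'=-3r^2r_Xh^2$. Near
the threshold the first of these reads $r'=r^2h/2$, so the resulting
vector field is regular. Write it as $\mathcal X_0+\mathcal X_1$. Give
$w_\pm$ the weight $1$ and $h$ the weight $2$. Acting on functions,
$\mathcal X_0$ preserves the weight and $\mathcal X_1$ raises it by at
least one.

Suppose that the terms of weight less than $n$ in (\ref{pre}) are
independent of $\theta$. This is true for $n=2$. Let
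$S_\theta,S_0,S_\pm$ be the parts with zero mean in $\theta$ of the
terms of weight $n$ in the equations for $\theta',q',w_\pm'$. Their
coefficients are flat. Replace $(\theta,q,w_\pm)$ by
$(\theta-\chi_\theta,\ q-\chi_0,\ w_\pm-\chi_\pm)$, where the $\chi$ are
polynomials of weight $n$ in $(w,h)$, with zero mean in $\theta$, that
solve
\[
\mathcal X_0\chi_0=S_0,\qquad
\mathcal X_0\chi_\theta=S_\theta+r\chi_0,\qquad
(\mathcal X_0-r\lambda_\pm)\chi_\pm=S_\pm .
\]
For each monomial in $(w,h)$, these are equations of the form
$k\pa_\theta\chi+d\chi=S$, where $d$ is \emph{real}, regular and
independent of $\theta$. Since $|ik\ell+d|\ge k|\ell|$ for every integer
$\ell$, there is a unique periodic solution with zero mean, and it is
flat because $S$ is. The substitution removes the terms $S$ and keeps
the means of the terms of weight $n$. All other terms that it creates
are flat and have weight greater than $n$. This completes the induction.

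The composition of these substitutions is the identity plus a formal
series in $(w,h)$ with flat coefficients. For $X\ge L$ the series
involves neither $X$ nor $h$. Apply Borel's lemma in $w$ to the
coefficient of each power of $h$, and then in $h$, leaving the term of
order $h^0$ without a cutoff in $h$. We obtain a change of coordinates
which is the identity plus a flat function of order $|w|^2+h$, and which
satisfies (c). After this change the Taylor series of the system in
$(w,h)$ is independent of $\theta$.

\medskip\noindent{\bf Third step: the estimates.}
Divide the equations by $r$. Let $R$ be the part of the right sides with
zero mean in $\theta$, and define $f$ by (\ref{sys}). The function $R$
vanishes to infinite order both at $r=0$ and at $(w,h)=0$. The geometric
mean of the two corresponding bounds gives (b). The mean of the
coefficient of $h$ in the equation for $q$ has not changed, so
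$f_0=O((|w|+h)^2)$, while $f_\theta,f_\pm=O(|w|^2+h)$. Property (d)
holds for the coordinates (\ref{Xi}) by Section 6, and the change of
coordinates is the identity up to a flat function.

Finally, at $r=0$ the set $q=0$ consists, by (\ref{realcoord}), of
rotations of real pairs $(a,b)$. It is invariant under the limit system
for every $h$. Since $g=0$ at $q=r=0$, the smooth function $f_0$
vanishes for $q=r=0$. This gives the factor $|q|+r$ in (a). \qed

\end{document}
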